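\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf The Information Geometry of the Ising Model\\
on Planar Random Graphs\\ in an Arbitrary Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scalar curvature ${\cal R}$ of the information metric for the Ising model on planar random graphs has so far been known only as an expansion in the field $h$ on the high-temperature side of the transition. There it is positive and diverges as $(\beta_c-\beta)^{-2}$. This has been counted as evidence that the curvature of an Ising ferromagnet is positive and diverges only at the critical point.

In this paper we obtain ${\cal R}$ in closed form for all temperatures and fields on $4$-regular planar graphs, and find that both properties fail. We prove that for $h>0$ the curvature vanishes on exactly one analytic arc, which joins the critical point to zero temperature. It is negative between this arc and the coexistence line, and diverges as $-|h|^{-1/2}$ along the whole of that line. We also derive the two-variable critical scaling function of ${\cal R}$ and show that it is shared by the 3D spherical model.
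\end{abstract}

\maketitle

\section{Generalities: The Information Geometry}

The Fisher-Rao metric of parametric statistics \cite{Fish} turns the parameter space of a statistical mechanical model into a Riemannian manifold, whose curvature has long been used as a probe of phase structure \cite{Rupe,Jany,Brody,Dolan}. For a spin model at inverse temperature $\beta$ in a field $h$ the metric is $G_{ij}=\partial_i\partial_j f$, where $f$ is the logarithm of the partition function per site in the thermodynamic limit. With subscripts denoting derivatives and $G=\det(G_{ij})$, the scalar curvature is
\begin{equation}
{\cal R}=-\frac{1}{2G^2}
\begin{vmatrix}
f_{\beta\beta}&f_{\beta h}&f_{hh}\\
f_{\beta\beta\beta}&f_{\beta\beta h}&f_{\beta hh}\\
f_{\beta\beta h}&f_{\beta hh}&f_{hhh}
\end{vmatrix},
\label{Rdet}
\end{equation}
in the convention in which a sphere has ${\cal R}>0$.

For the 1D, mean-field and Bethe lattice Ising ferromagnets ${\cal R}$ is positive and diverges only at the critical point \cite{Jany,Dolan}. Janke, Johnston and Malmini \cite{JJM} examined a model with a non-mean-field transition at finite temperature, the Ising model on planar random graphs. By expanding in $h$ about the high-temperature solution they found
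\begin{equation}
{\cal R}\simeq\frac{225}{176}\,\epsilon^{-2},\qquad h=0,\quad \epsilon\equiv\beta_c-\beta\downarrow0,
\label{old}
\end{equation}
and explained the exponent by the negative specific heat exponent $\alpha=-1$. The same exponent was then found for the 3D spherical model, again at $h=0$ and $\epsilon>0$ \cite{JJK}. The curvature was positive wherever the expansion of \cite{JJM} could be trusted, and both models have since been listed among those whose curvature has one sign and diverges at the critical point \cite{Table}; see also the review \cite{Review}. Changes of sign are known in other settings, such as the 1D Potts model \cite{Potts} and the zero-field square lattice with its two couplings as co-ordinates \cite{EGJ}.

Starting from the same exact solution as \cite{JJM}, we dispense with the expansion and treat the entire ferromagnetic phase diagram. Our main results are the closed form (\ref{Rexact}), the scaling law (\ref{Rscal}), of which equ.~(\ref{old}) is one limit, the divergence (\ref{coex}) on the coexistence line, and the determination of the sign of ${\cal R}$ everywhere in Section~V.

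We shall use an elementary rewriting of equ.~(\ref{Rdet}). Put
\begin{equation}
e=f_\beta,\qquad m=f_h,\qquad \chi=f_{hh},\qquad
\zeta=-\frac{f_{\beta h}}{\chi}=\left.\frac{\partial h}{\partial\beta}\right|_m,\qquad
\Lambda=\frac{G}{\chi^2}.
\end{equation}
The first row of the determinant is $\chi\,(\zeta^2+\Lambda,-\zeta,1)$ and the other two rows are its derivatives. Row operations remove the derivatives of $\chi$ and leave $-\chi^3\,\partial(\Lambda,\zeta)/\partial(\beta,h)$. Since $\partial(\beta,m)/\partial(\beta,h)=\chi$,
\begin{equation}
{\cal R}=\frac{1}{2\Lambda^2}\,\frac{\partial(\Lambda,\zeta)}{\partial(\beta,m)} .
\label{Rjac}
\end{equation}
A Jacobian may be evaluated in any co-ordinates, so there is no need to know $f$ explicitly as a function of $\beta$ and $h$.

\section{Particulars: Co-ordinates for the Ising Model on Planar Graphs}

Let $Z_n$ be the Ising partition function, with weight $\exp(\beta\sum_{\langle ij\rangle}\sigma_i\sigma_j+h\sum_i\sigma_i)$, summed over the planar $\Phi^4$ graphs with $n$ vertices. We take $\beta>0$ and write $c=e^{-2\beta}$ and $\kappa=e^{4\beta}$. Our one input is the solution of Boulatov and Kazakov \cite{BK}, of which rigorous treatments are available \cite{BMS,DHL,Tokka}. Up to an additive term independent of $w$, it states that
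\begin{equation}
{\cal Z}\equiv\sum_{n\ge1}\left(\frac{{\rm const}\cdot c\,w}{(1-c^2)^2}\right)^{n}Z_n
=\frac12\log\frac xw-\frac1w\int_0^x\frac{dt}{t}\,w(t)+\frac1{2w^2}\int_0^x\frac{dt}{t}\,w(t)^2 ,
\label{grand}
\end{equation}
where the constant is a positive number and $x$ is the solution, vanishing at $w=0$, of
\begin{equation}
w=w(x)=\frac{x(1+x^2-2x\cosh h)}{(1-x^2)^2}-\frac1\kappa\left(x-\frac{x^3}{3}\right).
\label{w}
\end{equation}
In the notation of \cite{JJM}, $x=-z$ and $w=-3g$.

We first identify the singularity that governs large $n$. Equ.~(\ref{grand}) gives $d^2(w^2{\cal Z})/dw^2=\log(x/w)+{\rm const}$. The $Z_n$ are positive, so by Pringsheim's theorem the radius of convergence is $w_0=w(x_0)$, where $x_0$ is the first positive zero of
\begin{equation}
w'(x)=\frac{4x(1+x^2)}{(1-x^2)^3}
\left[1+\frac{(1-x)^4\,[\kappa-(1+x)^4]}{4\kappa x(1+x^2)}-\cosh h\right].
\label{wprime}
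\end{equation}
The fraction in the large bracket decreases strictly from $\infty$ to $0$ on $0<x<\min(1,e^\beta-1)$. For $h\neq0$, therefore, $x_0$ is the unique zero in this interval. As $h\to0$ it tends to the upper end point, whose form changes at $\beta_c=\log2$. The exponential growth rate of $Z_n$ is then
\begin{equation}
f=-\log\frac{c\,w_0}{(1-c^2)^2}+{\rm const}.
\label{f}
\end{equation}
By symmetry it is enough to consider $h\geq0$.

Instead of solving for $x_0$, we use it as a co-ordinate. Define $v$ and $y$ by
\begin{equation}
v=x_0^2,\qquad \kappa=5(1+y)(1+v)-4,
\label{yv}
\end{equation}
and introduce the abbreviations
\begin{equation}
\omega=y+v+yv=\frac{\kappa-1}{5},\qquad D=3y+v,\qquad \Delta=(5y-v)^2-16v .
\end{equation}
The point of this choice is the factorisation $\kappa-(1\pm x_0)^4=(1+v)(5y-v\mp4x_0)$. The condition $w'(x_0)=0$ becomes
$\cosh h\mp1=(1\mp x_0)^4(5y-v\mp4x_0)/(4\kappa x_0)$, and hence
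\begin{equation}
\sinh h=\frac{(1-v)^2\sqrt\Delta}{4\kappa\sqrt v},\qquad
w_0=\frac{5\sqrt v\,D}{6\kappa}.
\label{h}
\end{equation}
Equs.~(\ref{yv}) and (\ref{h}) give a bijection between the quadrant $\beta,h>0$ and the region
\begin{equation}
0<v<1,\qquad 5y>v+4\sqrt v ,
\label{region}
\end{equation}
in which $y>v$. The boundary $\Delta=0$ is the zero-field line with $\beta<\beta_c$, across which $f$ is analytic in $h$. The boundary $v=1$, $y>1$ is the coexistence line $h=0^+$, $\beta>\beta_c$. They meet at the critical point $y=v=1$. Infinite field corresponds to $v=0$ and zero temperature to $y=\infty$.

Because $w'(x_0)=0$, only the explicit dependence of equ.~(\ref{w}) on $\beta$ and $h$ enters the first derivatives of $w_0$. Thus
\begin{equation}
m=\frac{3\sqrt\Delta}{5D},\qquad e=2+\frac85\left(\frac1\omega-\frac{3-v}{D}\right).
\label{em}
\end{equation}
For the second derivatives write $\{A,B\}=A_yB_v-A_vB_y$, and let ${\cal T}=(1+y)\partial_y-(1+v)\partial_v$ be the derivative along an isotherm, so that $\{\beta,A\}=-5\,{\cal T}A/(4\kappa)$. Differentiation of equs.~(\ref{h}) and (\ref{em}) gives
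\begin{equation}
\begin{aligned}
{\cal T}h&=\frac{5(1-v)(y-v)}{2v\sqrt\Delta},&\qquad
{\cal T}m&=\frac{24M}{5D^2\sqrt\Delta},\\
{\cal T}e&=\frac{48(1-v)(1+y)}{5D^2},&
\{e,m\}&=-\frac{192\,vH}{25\,\omega^2D^3\sqrt\Delta},
\end{aligned}
\label{derivs}
\end{equation}
where
\begin{align}
M&=y(3+5y)+v(5+13y+10y^2)-2v^2(1+y),\\
H&=4y^2+v(4+26y+35y^2+15y^3)+2v^2(1+y).
\label{H}
\end{align}
From $\chi={\cal T}m/{\cal T}h$ and $G=\{e,m\}/\{\beta,h\}$ we obtain
\begin{equation}
\chi=\frac{48\,vM}{25(1-v)(y-v)D^2},\qquad
G=\frac{1536\,\kappa v^2H}{625(1-v)(y-v)\,\omega^2D^3}.
\label{chiG}
\end{equation}
Both $M$ and $H$ are positive for $y>0$ and $0<v\le1$, so the metric is positive definite throughout the region (\ref{region}). The pole of $\chi$ at $v=1$ is the known infinite susceptibility of the low-temperature phase \cite{Tokka}.

\section{Generalities: Scaling of the Scalar Curvature in Field}

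The critical behaviour of ${\cal R}$ can be derived for a class of models at once. In this section the independent variables are $\epsilon$ and $m$. We put $\mu=m/m_0$ and $\rho=|\epsilon|+\mu^2$, and make two assumptions, to be verified below for both the spherical and the Ising model.
\begin{itemize}
\item[(a)] The potential $\Phi=f-hm$ extends to an analytic function of $(\epsilon,\mu^2)$ near the origin, where $E=\Phi_{\epsilon\epsilon}$ takes a value $a>0$.
\item[(b)] For some positive constants $m_0,h_0$ and some $p$ analytic in $(\epsilon,\mu^2)$, the equation of state is
\begin{equation}
h=-\Phi_m=h_0\,\mu\,p^2,\qquad p=\epsilon+\mu^2+O(\rho^2).
\label{eos}
\end{equation}
The one-phase region is $p>0$ and the coexistence curve is $p=0$.
\end{itemize}

The Legendre transformation gives $\chi=1/h_m$ and $G=E\chi$, so $\Lambda=Eh_m$ and $\zeta=-h_\epsilon$. Since $E_m=-h_{\epsilon\epsilon}$, equ.~(\ref{Rjac}) reads
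\begin{equation}
{\cal R}=\frac{h_{\epsilon m}^2-h_{\epsilon\epsilon}h_{mm}}{2E\,h_m^2}
+\frac{E_\epsilon h_{\epsilon m}+h_{\epsilon\epsilon}^2}{2E^2h_m}.
\label{two}
\end{equation}
Here $h_\mu=h_0\,p\,[\epsilon+5\mu^2+O(\rho^2)]$, and $\epsilon+5\mu^2\ge\rho/2$ when $p>0$ and $\rho$ is small. The numerator of the second term is $O(\rho)$, so that term is $O(1/p)$.

The first term is unchanged by rescaling $h$ and $m$, so in it we may set $h_0=m_0=1$. Its numerator is analytic in $(\epsilon,\mu^2)$. It vanishes on $p=0$, because there the Hessian of $h$ is $2\mu\,\nabla p\otimes\nabla p$, which has rank at most one. It is therefore divisible by $p$. Its lowest-order part is found by putting $p=\epsilon+\mu^2$,
\begin{equation}
(2p+4\mu^2)^2-2\mu\,(12\mu p+8\mu^3)=4p\,(\epsilon-\mu^2),
\end{equation}
so the full numerator is $4p\,[\epsilon-\mu^2+O(\rho^2)]$. We conclude that
\begin{equation}
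{\cal R}=\frac2a\;\frac{\epsilon-\mu^2+O(\rho^2)}{p\,(\epsilon+5\mu^2)^2},
\label{Rscal}
\end{equation}
uniformly in the one-phase region near the critical point, right up to the coexistence curve.

The three standard approaches to the critical point give
\begin{equation}
{\cal R}\simeq
\begin{cases}
\dfrac2a\,\epsilon^{-2}, & h=0,\ \epsilon\downarrow0,\\[3mm]
-\dfrac{2}{25a}\,|h/h_0|^{-4/5}, & \epsilon=0,\ h\to0,\\[3mm]
-\dfrac1{4a}\,|\epsilon|^{-3/4}\,|h/h_0|^{-1/2},\quad & h\to0\ \text{and then}\ \epsilon\uparrow0 .
\end{cases}
\label{three}
\end{equation}
The first line is the result of \cite{JJM,JJK}. The other two are negative, and the sign changes at $\mu^2\simeq\epsilon$, that is, at $|h|\simeq4h_0\epsilon^{5/2}$.

It is now clear why an expansion in $h$ cannot reveal this. For $\epsilon>0$ and $s=\mu^2/\epsilon$, the scaling limit of equ.~(\ref{Rscal}) is
\begin{equation}
\frac{{\cal R}(\epsilon,h)}{{\cal R}(\epsilon,0)}=\frac{1-s}{(1+s)(1+5s)^2},\qquad
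\frac{h^2}{h_0^2\,\epsilon^5}=s(1+s)^4 .
\label{univ}
\end{equation}
As a function of $h^2$ this has a singularity at $s=-1/5$. The zero at $s=1$ lies $25\sqrt5/4\approx14$ times further out in $|h|$, well beyond the radius of convergence. In particular, it is unrelated to the negative values of the truncated series, which were rightly discounted in \cite{JJM}.

As a first example take the spherical model on the simple cubic lattice \cite{BerlinKac,JJK}. Its saddle point equations and potential are
\begin{equation}
h=2\beta\tau m,\qquad 2\beta(1-m^2)=J(\tau)\equiv\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,\frac{1}{\tau+\sum_i(1-\cos k_i)},
\end{equation}
\begin{equation}
\Phi=3\beta+\beta\tau(1-m^2)-\frac12\log\beta-\frac12\int_0^\tau J(t)\,dt+{\rm const}.
\end{equation}
Near $\tau=0$ the function $J$ is analytic in $\sqrt\tau$, with $J=2\beta_c-\sqrt\tau/(\sqrt2\pi)+O(\tau)$ \cite{Joyce}, where $\beta_c$ now refers to the spherical model. Hence $\sqrt\tau$ is an analytic function of $\epsilon+\beta m^2$, vanishing at the origin with slope $2\sqrt2\pi$. This gives (b) with $m_0=\beta_c^{-1/2}$ and $h_0=16\pi^2\beta_c^{1/2}$. It also gives (a), and $\Phi_\beta=3+\tau(1-m^2)-1/(2\beta)$ shows that $a=1/(2\beta_c^2)$. The curvature of the 3D spherical model therefore obeys equs.~(\ref{Rscal})--(\ref{univ}) and changes sign.

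\section{Particulars: The Exact Scalar Curvature for Ising}

We return to the co-ordinates of Section~II. With $\Theta=(y-v)DH$ and $\zeta=-{\cal T}e/{\cal T}m$, equs.~(\ref{derivs}) and (\ref{chiG}) give
\begin{equation}
\Lambda=\frac{2\kappa(1-v)\Theta}{3\omega^2M^2},\qquad
\zeta=-\frac{2(1-v)(1+y)\sqrt\Delta}{M},\qquad
\{\beta,m\}=-\frac{6M}{\kappa D^2\sqrt\Delta}.
\end{equation}
The logarithmic derivatives of $\zeta$ are $\zeta_y/\zeta=U/[(1+y)\Delta M]$ and $\zeta_v/\zeta=V/[(1-v)\Delta M]$, where
\begin{align*}
U&=-50y^3+v(48+300y+390y^2+100y^3)+v^2(100+250y+140y^2)+2v^3,\\
V&=-y(24+180y+425y^2+375y^3)+v(40+204y+415y^2+225y^3)\\
&\quad+v^2(-8+45y+55y^2)+v^3(13+15y).
\end{align*}
In terms of the polynomial vector field $X=(1+y)V\partial_y-(1-v)U\partial_v$, equ.~(\ref{Rjac}) becomes
\begin{equation}
{\cal R}=\frac{\{\Lambda,\zeta\}}{2\Lambda^2\{\beta,m\}}
=\frac{\omega^2\,\Theta\,X\!\log\Lambda}{4(1-v)(y-v)^2H^2M}.
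\label{RX}
\end{equation}
Applying $X$ to the factors of $\Lambda$ other than $\Theta$, one finds $X\omega=(1+y)\kappa W$ and $X\log[(1-v)/(\kappa M^2)]=S$, with the polynomials
\begin{align*}
W&=-y(24+60y+75y^2)+v(-8+40y+65y^2)+v^2(20+39y)+3v^3,\\
S&=48+608y+2010y^2+3175y^3+1875y^4-v(64+1088y+2285y^2+1175y^3)\\
&\quad-v^2(282+875y+575y^2)-v^3(47+45y).
\end{align*}
Using $\kappa=1+5\omega$ and multiplying out,
\begin{equation}
\omega\,\Theta\,X\!\log\Lambda=\omega\,(X\Theta+S\Theta)-2(1+y)W\Theta=2MN,
\end{equation}
where $N(y,v)=\sum_{j=0}^6N_j(y)\,v^j$ and
\begin{equation}
\begin{aligned}
N_0&=y^5(20+270y+675y^2),\\
N_1&=y^3(112-136y-1805y^2-1605y^3-450y^4),\\
N_2&=y(128+1424y+4696y^2+4801y^3+1340y^4-525y^5-450y^6),\\
N_3&=y(48+288y-1784y^2-4810y^3-3630y^4-900y^5),\\
N_4&=16+468y+838y^2+481y^3+260y^4+150y^5,\\
N_5&=72+109y-5y^2-40y^3,\\
N_6&=-13-28y-15y^2 .
\end{aligned}
\label{N}
\end{equation}
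The factor $M$ cancels in equ.~(\ref{RX}), and we arrive at
\begin{equation}
\boxed{\ {\cal R}=\frac{(y+v+yv)\,N(y,v)}{2\,(1-v)\,(y-v)^2\,H(y,v)^2}\ }
\label{Rexact}
\end{equation}
This holds for all $\beta>0$ and $h\ne0$, and by continuity for $h=0$, $\beta<\beta_c$.

Two values in \cite{JJM} provide independent checks. Near the critical point $H\simeq88$ and $N\simeq4224\,[(1-v)-5(y-1)]$. On the zero-field line $1-v\simeq4\epsilon$ and $y-1\simeq-12\epsilon/5$, and equ.~(\ref{old}) follows with its amplitude. Next, as $\beta\to0$ at fixed $h$ we have $y\to0$ and $v\simeq25\sigma y^2/16$ with $\sigma=1/\cosh^2h$, so that
\begin{equation}
{\cal R}(\beta=0^+,h)=\frac{20\,(8+70\sigma+125\sigma^2)}{(16+25\sigma)^2}.
\end{equation}
At $h=0$ this is the infinite-temperature value $4060/1681$ of \cite{JJM}. For $h\to\infty$ at fixed $\beta$, setting $v=0$ gives ${\cal R}\to(27e^{8\beta}-7)/32$.

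To verify the assumptions of Section~III take $m_0=12/5$, so that $\mu^2=\Delta/(16D^2)$. To first order about $y=v=1$,
\begin{equation}
32\,\epsilon=5(1-v)-5(y-1),\qquad 32\,\mu^2=3(1-v)+5(y-1).
\end{equation}
Thus $(\epsilon,\mu^2)$ are analytic co-ordinates there, and $(1-v)/4=\epsilon+\mu^2+O(\rho^2)$. Equ.~(\ref{h}) reads $\sinh h=\mu(1-v)^2D/(\kappa\sqrt v)$. Since $h/\sinh h$ is analytic in $\sinh^2h$, this gives (b) with $h_0=4$. Both $f$ and $hm$ are analytic in $(y,v)$, so (a) holds, with $a=G/\chi=352/225$ at the critical point. Equ.~(\ref{Rscal}) therefore applies with $2/a=225/176$. On the critical isotherm, for instance, ${\cal R}\simeq-\frac{9}{176}|h/4|^{-4/5}$.

The divergence at coexistence is not confined to the critical region. At $v=1$,
\begin{equation}
\begin{aligned}
N(y,1)&=-5(y-1)(1+3y)(3+5y)(5+30y+57y^2+37y^3+3y^4),\\
H(y,1)&=(3+5y)(2+6y+3y^2),
\end{aligned}
\label{N1}
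\end{equation}
while equ.~(\ref{h}) gives $8|h|\simeq(1-v)^2\sqrt{1-16e^{-4\beta}}$. For every fixed $\beta>\beta_c$, with $y=(e^{4\beta}-6)/10>1$, it follows that as $h\to0$
\begin{equation}
{\cal R}\simeq-\frac{5(1+2y)(1+3y)(5+30y+57y^2+37y^3+3y^4)}{2(y-1)(3+5y)(2+6y+3y^2)^2}\;
\frac{(1-16e^{-4\beta})^{1/4}}{\sqrt{8|h|}} .
\label{coex}
\end{equation}
So ${\cal R}\to-\infty$ at every point of the coexistence line. By equ.~(\ref{Rexact}), this line and its critical end point are the only singularities for real $h$ and $0<\beta<\infty$.

The double pole at $y=v$ is reached by continuing an isotherm with $\beta<\beta_c$ through $\Delta=0$ to imaginary field. Along it
${\cal T}\cosh h=5(1-v)^3(y-v)/(8\kappa v^{3/2})$, which has a simple zero at $y=v<1$. The resulting branch point is the Yang-Lee edge $h_{\rm YL}$ of the model \cite{Stau}. We show below that $N(y,y)>0$ for $0<y<1$, so ${\cal R}$ diverges there as $(\cosh h-\cosh h_{\rm YL})^{-1}$. The corresponding exponent in one dimension is $-1/2$ \cite{Potts}.

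\section{Particulars: The Sign of the Curvature}

The curvature has the sign of $N$. We now prove the following.
\begin{itemize}
\item[(i)] For $h>0$ the zeros of ${\cal R}$ form a single analytic arc $v=v_*(y)$, $1<y<\infty$. The curvature is negative precisely when $y>1$ and $v>v_*(y)$.
\item[(ii)] For each $\beta\geq\beta_c$ there is exactly one field $h_*(\beta)>0$ at which ${\cal R}=0$. One has ${\cal R}<0$ for $0<|h|<h_*$ and ${\cal R}>0$ for $|h|>h_*$.
\item[(iii)] There is a $\beta_*$ with $\frac14\log6<\beta_*<\beta_c$ such that ${\cal R}>0$ at all fields when $\beta<\beta_*$. For $\beta_*<\beta<\beta_c$ the curvature is positive at small and large fields and negative at some intermediate ones.
\end{itemize}
We twice use the fact that a polynomial whose coefficients change sign exactly once becomes strictly monotonic on $(0,\infty)$ after division by a suitable power of its variable.

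Suppose first that $y\ge1$ and $0<v\le1$. Since $N_4>0$, $N_5\le72+109y$ and $N_6<0$,
\begin{equation}
2N-vN_v\ \ge\ 2N_0+vN_1+v^3\left[-N_3-2N_4-3(72+109y)\right].
\end{equation}
The bracket equals $900y^6+3330y^5+4290y^4+822y^3-1964y^2-1311y-248$, which is at least $900y^6+3330y^5$. Also $N_1\ge-450y^7-1605y^6-1941y^5$ and $v^3\ge(3v-1)/4$. Therefore
\begin{equation}
\frac{2N-vN_v}{y^5}\ \ge\ (1-v)\left(1350y^2+315y-\tfrac{1585}{2}\right)+v\,(900y^2-615y-236)\ >\ 0 .
\label{mono}
\end{equation}
So $N/v^2$ decreases strictly in $v$, from $+\infty$ to the value $N(y,1)$ in equ.~(\ref{N1}). For $y=1$ this value is zero, and $N(1,v)>0$ for $v<1$. For $y>1$ it is negative, so there is exactly one zero $v_*(y)$ in $(0,1)$. At that zero $N_v<0$ by equ.~(\ref{mono}), so $v_*$ is analytic.

For $0<y<1$ put $v=ty$ with $0<t\le1$, which covers the rest of the physical region and also the line $y=v$. Then $N=y^3\sum_{j=0}^6b_jy^j$ with
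\begin{align*}
b_0&=128t^2,\\
b_1&=112t+1424t^2+48t^3+16t^4,\\
b_2&=20-136t+4696t^2+288t^3+468t^4+72t^5,\\
b_3&=270-1805t+4801t^2-1784t^3+838t^4+109t^5-13t^6,\\
b_4&=675-1605t+1340t^2-4810t^3+481t^4-5t^5-28t^6,\\
b_5&=-450t-525t^2-3630t^3+260t^4-40t^5-15t^6,\\
b_6&=-450t^2-900t^3+150t^4 .
\end{align*}
Evidently $b_0,b_1>0$ and $b_5,b_6<0$. We have $b_2>0$ because $136^2<80\cdot4696$. We also have $b_3\ge270-1805t+3017t^2>0$, because $1805^2=3258025<3258360=4\cdot270\cdot3017$. Whatever the sign of $b_4$, the coefficients change sign once, from positive to negative. The value at $y=1$ is $N(1,t)\ge0$, so $N>0$ for $0<y<1$. This proves (i).

The ends of the arc are easily located. Since $N(1,v)>0$ on $0\le v<1$, we have $v_*\to1$ as $y\downarrow1$. The arc thus starts at the critical point, and by Section~III it leaves on the high-temperature side along $h\simeq16\,\epsilon^{5/2}$. As $y\to\infty$, $N/y^7\to225\,(3-2v-2v^2)$ uniformly on $0\le v\le1$. The arc therefore reaches zero temperature at the finite field given by
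\begin{equation}
\sinh h_*(\infty)=\frac{(1-v_\infty)^2}{4(1+v_\infty)\sqrt{v_\infty}},\qquad v_\infty=\frac{\sqrt7-1}{2},
\end{equation}
which is $h_*(\infty)\approx0.0047$.

It remains to see how the arc meets the isotherms. Put $K(y)=(1+y)(1+v_*(y))$. By equ.~(\ref{yv}), a point of the arc has $\beta\ge\beta_c$ exactly when $K\ge4$. From equ.~(\ref{N}),
\begin{equation}
\frac{N(1+r,1-r)}{8r}=-2112-1092r+3798r^2+4845r^3+3085r^4+2320r^5+1566r^6+555r^7+75r^8 .
\end{equation}
For $0<r\le\frac12$ the positive terms add up to less than $1850$, so this is negative. Hence $v_*(y)<2-y$ and $K(y)<(1+y)(3-y)<4$ for $1<y\le\frac32$.

For $y\ge\frac32$ consider $L=yN_y-vN_v-5N$, which is obtained by multiplying the coefficient of $y^iv^j$ in $N$ by $i-j-5$:
\begin{align*}
L={}&(1350-450v)\,y^7+(270+525v^2+1800v^3)\,y^6\\
&+v(1805-2680v+10890v^2-600v^3)\,y^5+v(272-14403v+19240v^2-1300v^3)\,y^4\\
&-v(336+18784v-8920v^2+2886v^3-280v^4)\,y^3\\
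&-v^2(7120+1728v+5866v^2-40v^3-135v^4)\,y^2\\
&-v^2(768+336v+3744v^2+981v^3-280v^4)\,y-v^4(144+720v-143v^2).
\end{align*}
For $0<v<1$ the coefficients of $y^7,y^6,y^5$ are positive and those of $y^3,\dots,y^0$ are negative, so there is again one change of sign. At $y=\frac32$, rounding each coefficient down,
\begin{equation}
\begin{aligned}
L&\ge26141+6261v-167855v^2+226314v^3-39837v^4-1157v^5\\
&\ge1000\,(26-168v^2+185v^3)>0,
\end{aligned}
\end{equation}
since the minimum of the last cubic, at $v=112/185$, exceeds $5$. Thus $L>0$ for all $y\ge\frac32$. On the arc this says $yN_y>vN_v$, and since $N_v<0$ it gives $v_*'=-N_y/N_v>-v_*/y$. Consequently
\begin{equation}
K'=1+v_*+(1+y)\,v_*'>1-\frac{v_*}{y}>0,\qquad y\ge\tfrac32 .
\end{equation}
As $K\to\infty$ with $y$, each value $K\ge4$ is taken exactly once. On the corresponding isotherm ${\cal R}$ is negative for small $h$, by equs.~(\ref{three}) and (\ref{coex}), and positive for large $h$. This proves (ii).

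Finally, $K\to4$ as $y\downarrow1$, so $K$ attains a minimum $K_*\in(2,4)$ at some $y_*\in(1,\frac32]$. Define $\beta_*$ by $e^{4\beta_*}=5K_*-4$. An isotherm with $\beta<\beta_*$ misses the arc, so ${\cal R}$ keeps its positive large-field sign along it. An isotherm with $\beta_*<\beta<\beta_c$ crosses the line $y=y_*$ at a point with $v_*(y_*)<v<1$, where ${\cal R}<0$. Its zero-field end has $y<1$, where ${\cal R}>0$. This proves (iii).

\section{Conclusions}

The scalar curvature of the Fisher-Rao metric for the Ising model on planar $\Phi^4$ graphs is the rational function (\ref{Rexact}) of two co-ordinates that cover the whole ferromagnetic phase diagram. It is positive on the high-temperature zero-field line studied in \cite{JJM}, but negative in a region that adjoins the entire coexistence line, and it diverges all along that line. Neither positivity nor the restriction of divergences to the critical point is therefore a general property of Ising ferromagnets.

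The $\epsilon^{-2}$ law is one limit of the scaling form (\ref{Rscal}), whose derivation needs only a finite specific heat and an equation of state of the analytic type (\ref{eos}). The agreement of curvature exponents between this model and the 3D spherical model, noticed in \cite{JJK}, thus extends to the full scaling function, including its zero.

All our statements concern the metric in the thermodynamic limit. It would be interesting to know how the divergence on the coexistence line is rounded on finite graphs, where both ordered phases contribute, and whether the zero set remains a single arc for other vertex degrees.

\end{document}
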